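\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\bg}{\mathbf g}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}
\allowdisplaybreaks

\begin{document}

\title[Efficient estimation for SPDEs in two space dimensions]
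{Efficient estimation for linear parabolic SPDEs in two space dimensions observed on a space-time grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear parabolic stochastic partial differential equation on the unit square is observed at $N$ time points on an $M_1\times M_2$ grid with $M_1\wedge M_2\gtrsim\sqrt N$. The driving $Q$-Wiener process has an unknown damping parameter in $(0,5/2)$. We prove local asymptotic normality for the five coefficients and the damping parameter jointly. We then construct a one-step estimator that is asymptotically normal and attains the local asymptotic minimax bound. The optimal rates are $\sqrt{NM_1M_2}$ for the damping parameter and the advection-to-diffusion ratios, $N$ for the diffusivity, and $\sqrt N$ for the reaction coefficient.
\end{abstract}

\section{Introduction}

Let $D=(0,1)^2$, and let $X$ solve the stochastic partial differential equation (SPDE)
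\begin{equation}\label{spde}
\dd X_t=\bigl\{\theta_2(\pd_y^2+\pd_z^2)+\theta_1\pd_y+\eta_1\pd_z+\theta_0\bigr\}X_t\,\dd t+\sigma\,\dd W_t^Q,
\qquad t\in[0,1],
\end{equation}
on $D$, with $X_0=\xi$ and $X_t=0$ on $\pd D$. The spatial regularity of the $Q$-Wiener process $W^Q$ is governed by a damping parameter $\alpha$. We ask how accurately $(\theta_0,\theta_1,\eta_1,\theta_2,\sigma^2,\alpha)$ can be estimated from the values of $X$ at $N$ time points on a grid with $M=M_1M_2$ cells.

Such equations model, for example, sea surface temperature \cite{PO}. For inference from Fourier modes, see Huebner and Rozovskii \cite{HR} and the survey of Cialenco \cite{Cia}. For discrete data in one space dimension, Markussen \cite{Mar} studied the likelihood at a fixed time step, and Bibinger and Trabs \cite{BT} studied high frequency temporal increments. Hildebrandt and Trabs \cite{HT} obtained central limit theorems for space-time increments, together with lower bounds on the rates. In higher dimensions, Tonaki, Kaino and Uchida \cite{TKU1} and Bossert \cite{Bos} proved central limit theorems based on temporal increments at a comparatively small number of sites.

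The closest work is that of Tonaki, Kaino and Uchida \cite{TKU2}. Put $\kappa=\theta_1/\theta_2$ and $\eta=\eta_1/\theta_2$. For known $\alpha\in(0,2)$, they use triple increments at $m\asymp N$ sites and show that a minimum contrast estimator of $(\kappa,\eta,\theta_2,\sigma^2)$ has error $O_p(1/N)$. They obtain no limit distribution for it, because the bias is not negligible at this rate. For $\alpha<1$ they also need $\theta_2$ to exceed a threshold depending on the design. In \cite{TKU3} they treat unknown $\alpha$ and obtain the error $O_p(\log N/N)$. The same logarithmic loss appears in their recent paper \cite{TKU4} on a small noise model. The asymptotically normal estimators of \cite{TKU2,TKU3} use data thinned in time, and their rate is at most $\sqrt N$.

In this paper we determine the optimal rates and the optimal asymptotic covariance, and we attain both. Our only condition on the design is $M_1\wedge M_2\gtrsim\sqrt N$, which the sampling scheme of \cite{TKU2} implies. We allow unknown $\alpha\in(0,5/2)$, every $\theta_2>0$ and every $\xi\in L^2(D)$. The results improve on \cite{TKU2,TKU3} as follows.
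\begin{enumerate}
\item[(a)] Boundedness in probability is replaced by a joint central limit theorem for all six parameters, without asymptotic bias. The estimator is efficient.
\item[(b)] The rate for $\kappa$, $\eta$ and $\alpha$ is $\sqrt{NM}$, which is faster than $N$ when $M/N\to\infty$.
\item[(c)] Not knowing $\alpha$ costs no logarithm for $\theta_1,\eta_1,\theta_2$. When $M\asymp N$, the logarithm for $\sigma^2$ is unavoidable.
\item[(d)] The coefficient $\theta_0$ is estimated at the rate $\sqrt N$ without thinning, and with a smaller asymptotic variance.
\end{enumerate}

Several of our tools are known. The decomposition of grid data into independent sums of aliased Ornstein--Uhlenbeck processes is used in one dimension in \cite{HT}. The one-step method is Le Cam's \cite{LY}, and comparing two scales to estimate roughness goes back at least to Istas and Lang \cite{IL}. Non-diagonal rate matrices for scale and roughness appear in Brouste and Fukasawa \cite{BF} and, for stationary spatial fields, in Simas and Wallin \cite{SW}. The particular difficulty of \eqref{spde} is that its eigenfunctions depend on $(\kappa,\eta)$, so that no fixed basis diagonalizes the model. We overcome this by a commutator estimate, Lemma \ref{lem-comm}.

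Section \ref{sec2} defines the estimators and states the results. Section \ref{sec3} evaluates the limits in an example, and Section \ref{sec4} contains the proofs.

\section{Main results}\label{sec2}

For $\ell\in\mathbb N^2$ put
\[
\Gamma=\frac{\kappa^2+\eta^2}{4}-\frac{\theta_0}{\theta_2},\qquad
\mu_\ell=\pi^2|\ell|^2+\Gamma,\qquad \lambda_\ell=\theta_2\mu_\ell ,
\]
and assume $\Gamma>-2\pi^2$. The differential operator in \eqref{spde} has eigenvalues $-\lambda_\ell$ and eigenfunctions
\[
e_\ell(y,z)=2\sin(\pi\ell_1y)\sin(\pi\ell_2z)\,\ee^{-(\kappa y+\eta z)/2},
\]
which form an orthonormal basis of $L^2(D,\ee^{\kappa y+\eta z}\dd y\dd z)$. The noise is the $Q_1$-Wiener process of \cite{TKU2}, that is, $W^Q_t=\sum_\ell\lambda_\ell^{-\alpha/2}w_\ell(t)e_\ell$ with independent standard Brownian motions $w_\ell$. If $\xi=\sum_\ell\xi_\ell e_\ell$, the mild solution is
\[
X_t=\sum_\ell x_\ell(t)e_\ell,\qquad
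x_\ell(t)=\ee^{-\lambda_\ell t}\xi_\ell+\sigma\lambda_\ell^{-\alpha/2}\int_0^t\ee^{-\lambda_\ell(t-s)}\dd w_\ell(s).
\]
We work with the equivalent parameter
\[
\vartheta=(\kappa,\eta,\beta,\alpha,\theta_2,\Gamma)^\TT,\qquad
\ee^\beta=\frac{\sigma^2}{2\theta_2^{1+\alpha}}\,\ee^{-(\kappa+\eta)/2}.
\]
The parameter space $\Theta$ is a product of compact intervals contained in
$\RR^3\times(0,5/2)\times(0,\infty)\times(-2\pi^2,\infty)$. The true value $\vartheta^*$ is an interior point.

The data are $X_{i,j}=X_{i/N}(j_1/M_1,j_2/M_2)$ for $0\le i\le N$, $0\le j_1\le M_1$ and $0\le j_2\le M_2$. We write $M=M_1M_2$ and $n=NM$. All limits are taken as $N\to\infty$ under the following conditions.
\begin{enumerate}
\item[\textbf{[A1]}] $\xi\in L^2(D)$ is non-random. It need not be known.
\item[\textbf{[A2]}] $M_1\ge M_2\ge c_0\sqrt N$ for some constant $c_0>0$.
\end{enumerate}
The ordering $M_1\ge M_2$ can be arranged by exchanging the coordinates.

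To remove the influence of $\xi$, the estimators use only the times in
\[
\cI=\{i_0+1,\dots,N\},\qquad i_0=\lceil N/\log N\rceil,\qquad N'=N-i_0 .
\]
If $\xi=0$, the choice $i_0=0$ is also allowed throughout.

Let $\cK=\{1,\dots,M_1-1\}\times\{1,\dots,M_2-1\}$ and $\by_j=(j_1/M_1-\frac12,\,j_2/M_2-\frac12)^\TT$. For $k\in\cK$ and $c\in\RR^2$, define $V_k(c)\in\RR^{\cI}$ by
\[
V_k(c)_i=\frac2M\sum_{j\in\cK}\ee^{c^\TT\by_j/2}X_{i,j}\sin\frac{\pi k_1j_1}{M_1}\sin\frac{\pi k_2j_2}{M_2}.
\]
For $p\in\mathbb Z^2$ and $u>0$ put
\[
k^p=(k_1+2M_1p_1,\,k_2+2M_2p_2),\qquad \mu_{k,p}=\pi^2|k^p|^2+\Gamma,\qquad u_{k,p}=\theta_2\mu_{k,p}/N,
\]
\[
G(u)=\bigl(\ee^{-u|i-i'|}-\ee^{-u(i+i')}\bigr)_{i,i'\in\cI}.
\]
By discrete orthogonality of the sines, $\ee^{(\kappa+\eta)/4}V_k(\kappa,\eta)_i$ is a sum over $p$ of the terms $\pm x_\ell(i/N)$, where $\ell$ is obtained from $k^p$ by taking absolute values. Different pairs $(k,p)$ give different $\ell$. Hence, under $\vartheta$, the vectors $V_k(\kappa,\eta)$ are independent and Gaussian with covariance matrices
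\[
S_k(\vartheta)=\sum_{p\in\mathbb Z^2}S_{k,p},\qquad S_{k,p}=\ee^\beta\mu_{k,p}^{-1-\alpha}G(u_{k,p}).
\]
Since $\sum_{j\in\cK}\by_j=0$, the Jacobian of the transformation does not depend on $\vartheta$. For $\xi=0$, the log-likelihood of the data at the times in $\cI$ is therefore, up to a constant,
\[
L(\vartheta)=-\frac12\sum_{k\in\cK}\Bigl\{\log\det S_k(\vartheta)+V_k(\kappa,\eta)^\TT S_k(\vartheta)^{-1}V_k(\kappa,\eta)\Bigr\}.
\]
We use this function whatever $\xi$ is. The $6\times6$ rate matrix $R$ is defined by
\[
Rh=\Bigl(\frac{h_1}{\sqrt n},\ \frac{h_2}{\sqrt n},\ \frac{h_3+2h_4\log M_1}{\sqrt n},\ \frac{h_4}{\sqrt n},\ \frac{h_5}{N},\ \frac{h_6}{\sqrt N}\Bigr)^\TT .
\]

\subsection{Initial estimation}\label{sec2-1}
We construct $\tilde\vartheta$ in three stages. Each minimum is taken over the corresponding factors of $\Theta$.

First, let $(\tilde\kappa,\tilde\eta)$ minimize $|\Psi(c)|$, where
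\[
\Psi(c)=\frac1M\sum_{i\in\cI}\sum_{j_1=3}^{M_1-3}\sum_{j_2=1}^{M_2-1}\by_j
\Bigl\{\sum_{a=-3}^3(-1)^{a+3}\binom{6}{a+3}\ee^{c^\TT\by_{j+(a,0)}/2}X_{i,j+(a,0)}\Bigr\}^2 .
\]
Put $\widetilde V_k=V_k(\tilde\kappa,\tilde\eta)$.

Second, fix a small $\gamma\in(0,1/2)$ and consider the bands
\[
\cK_0=\{k\in\cK:\gamma M_1/2<k_1\le\gamma M_1,\ k_2\le\gamma M_2\},\qquad \cK_1=\{k\in\cK:k_1>M_1/2\}.
\]
For $a=0,1$ let
\[
Q_a=\frac1{N'}\sum_{k\in\cK_a}|\widetilde V_k|^2,\qquad
b_a(\alpha)=\sum_{k\in\cK_a}\sum_p(\pi|k^p|)^{-2-2\alpha}.
\]
Let $\tilde\alpha$ minimize $|\log(Q_0/Q_1)-\log(b_0(\alpha)/b_1(\alpha))|$, and put $\tilde\beta=\log(Q_1/b_1(\tilde\alpha))$.

Third, let $m_0=\sqrt N\wedge M_2$, $\cK_2=\cK\cap[m_0/4,m_0/2]^2$ and $\cK_3=\{(1,1)\}$. For $a=2,3$ let
\[
Q_a=\frac1{N'}\sum_{k\in\cK_a}\sum_{i=i_0+1}^{N-1}(\widetilde V_{k,i+1}-\widetilde V_{k,i})^2,\qquad
D_a(\beta,\alpha,\theta_2,\Gamma)=2\ee^\beta\sum_{k\in\cK_a}\sum_p\frac{1-\ee^{-u_{k,p}}}{\mu_{k,p}^{1+\alpha}}.
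\]
Fix any value $\Gamma_0$ in the range of $\Gamma$. Let $\tilde\theta_2$ minimize $|\log Q_2-\log D_2(\tilde\beta,\tilde\alpha,\theta_2,\Gamma_0)|$, and then let $\tilde\Gamma$ minimize $|\log Q_3-\log D_3(\tilde\beta,\tilde\alpha,\tilde\theta_2,\Gamma)|$.

\begin{prop}\label{prop}
Assume [A1] and [A2], and let $\gamma$ be sufficiently small, depending only on $\Theta$. Then $R^{-1}(\tilde\vartheta-\vartheta)=O_p(1)$ under $\vartheta$, uniformly in $\vartheta\in\Theta$.
\end{prop}

From now on $\gamma$ is fixed as in Proposition \ref{prop}.

\subsection{Efficient estimation}\label{sec2-2}
Our estimator is the result of one Newton step,
\[
\hat\vartheta=\tilde\vartheta-\{\pd_\vartheta^2L(\tilde\vartheta)\}^{-1}\pd_\vartheta L(\tilde\vartheta).
\]
We put $\hat\vartheta=\tilde\vartheta$ if the Hessian is singular. To describe the information, let
\[
g(u,\omega)=\frac{\sinh u}{\cosh u-\cos\omega},\qquad
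f_k(\omega)=\ee^\beta\sum_p\mu_{k,p}^{-1-\alpha}g(u_{k,p},\omega),
\]
\[
\psi_k(\omega)=\Bigl(\frac1{\sqrt n},\ \frac{\pd_\alpha\log f_k(\omega)+2\log M_1}{\sqrt n},\ \frac{\pd_{\theta_2}\log f_k(\omega)}{N}\Bigr)^\TT .
\]
With all quantities evaluated at $\vartheta^*$, define
\[
W_N=\frac12\sum_{k\in\cK}\sum_{l=0}^{N-1}(\psi_k\psi_k^\TT)\Bigl(\frac{2\pi l}N\Bigr),\qquad
\cJ_N=\operatorname{diag}\Bigl(\frac1{24},\ \frac1{24},\ W_N,\ \frac{\alpha^2}2\sum_{\ell\in\mathbb N^2}\mu_\ell^{-2}\Bigr).
\]

\begin{thm}\label{th1}
Assume [A1] and [A2]. For large $N$, the eigenvalues of $\cJ_N$ stay in a compact subset of $(0,\infty)$. Moreover,
\[
\cJ_N^{1/2}R^{-1}(\hat\vartheta-\vartheta^*)\dto N(0,I_6),\qquad
-R^\TT\pd_\vartheta^2L(\tilde\vartheta)R-\cJ_N\pto0 .
\]
\end{thm}

Let $P_\vartheta$ denote the law of the \emph{whole} data set when $\xi=0$. A function $w:\RR^6\to[0,\infty)$ is called subconvex if its sublevel sets are closed, convex and symmetric.

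\begin{thm}\label{th2}
Assume [A2] and $\xi=0$.
\begin{enumerate}
\item[(i)] There are random vectors $\Xi_N$ with $\cJ_N^{-1/2}\Xi_N\dto N(0,I_6)$ under $P_{\vartheta^*}$ such that, uniformly on bounded sets of $h$,
\[
\log\frac{\dd P_{\vartheta^*+Rh}}{\dd P_{\vartheta^*}}=h^\TT\Xi_N-\frac12h^\TT\cJ_Nh+o_p(1).
\]
\item[(ii)] For every sequence of estimators $T_N$ and every subconvex $w$,
\[
\lim_{K\to\infty}\liminf_{N\to\infty}\sup_{|h|\le K}
\EE_{\vartheta^*+Rh}\,w\bigl(\cJ_N^{1/2}R^{-1}(T_N-\vartheta^*-Rh)\bigr)\ \ge\ \int w\,\dd N(0,I_6).
\]
If $w$ is also bounded and continuous, equality holds for $T_N=\hat\vartheta$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk1}
\
\begin{enumerate}
\item[(i)] If $\alpha$ is known, as in \cite{TKU2}, put $\tilde\alpha=\alpha^*$ and take the Newton step in the other five coordinates. Delete the fourth row and column of $R$ and $\cJ_N$. The results above then hold with the same proofs, on setting $h_4=0$.
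\item[(ii)] The lower bound is proved at $\xi=0$. It therefore applies to the minimax risk over any class of initial values that contains $0$.
\item[(iii)] The threshold $5/2$ cannot be raised. For $\alpha>5/2$, the Fisher information for $\kappa$ is at least of order $nM_1^{2\alpha-5}$, so the normalization by $R$ fails; see Remark \ref{rmk3}.
\item[(iv)] Unlike the contrast of \cite{TKU2}, our estimator uses all sites of the grid. We do not treat the $Q_2$-Wiener process of that paper.
\end{enumerate}
\end{rmk}

\subsection{Estimation of the coefficient parameters}\label{sec2-3}
The remaining coefficients are estimated by substituting $\hat\vartheta$ into
\begin{equation}\label{inv}
\theta_1=\kappa\theta_2,\quad \eta_1=\eta\theta_2,\quad
\theta_0=\theta_2\Bigl(\frac{\kappa^2+\eta^2}4-\Gamma\Bigr),\quad
\sigma^2=2\theta_2^{1+\alpha}\ee^{\beta+(\kappa+\eta)/2}.
\end{equation}

\begin{cor}\label{cor}
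Assume [A1] and [A2].
\begin{enumerate}
\item[(i)] We have
\[
\sqrt{NM}\begin{pmatrix}\hat\kappa-\kappa^*\\ \hat\eta-\eta^*\end{pmatrix}\dto N(0,24I_2),\qquad
\sqrt N(\hat\theta_0-\theta_0^*)\dto N\Bigl(0,\frac{2}{(\alpha^*)^2\sum_\ell(\lambda_\ell^*)^{-2}}\Bigr).
\]
The errors of $\hat\theta_1,\hat\eta_1,\hat\theta_2$ are $O_p(N^{-1})$. The error of $\hat\sigma^2$ is $O_p(N^{-1}+n^{-1/2}\log M_1)$, and it is $O_p(N^{-1})$ if $\alpha$ is known.
\item[(ii)] Suppose $\sqrt N/M_a\to r_a\in(0,\infty)$ for $a=1,2$. For $x\in(0,1)^2$ put
\[
s_p(x)=\pi^2\sum_{a=1}^2\frac{(x_a+2p_a)^2}{r_a^2},\qquad
\varphi(x,\omega)=\sum_p\frac{g(\theta_2s_p(x),\omega)}{(r_1^2s_p(x))^{1+\alpha}},
\]
and let $\psi=(1,\pd_\alpha\log\varphi,(r_1r_2)^{-1/2}\pd_{\theta_2}\log\varphi)^\TT$ at $\vartheta^*$. Then
\[
W_N\to\frac1{4\pi}\int_{(0,1)^2}\int_0^{2\pi}\psi\psi^\TT\,\dd\omega\,\dd x,
\]
and this limit is positive definite. If $\alpha$ is known and $\nu=(\kappa,\eta,\theta_2,\sigma^2)$, then $N(\hat\nu-\nu^*)$ has a centered non-degenerate normal limit.
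\item[(iii)] Suppose $M_2^2/N\to\infty$. Then, with $\zeta$ the Riemann zeta function,
\[
N(\hat\theta_2-\theta_2^*)\dto N\Bigl(0,\frac{48\pi(\theta_2^*)^3}{\pi^2-3\zeta(3)}\Bigr).
\]
\end{enumerate}
\end{cor}

\begin{rmk}
\
\begin{enumerate}
\item[(i)] The asymptotic variance for $\theta_0$ in \cite[Theorem 4.2]{TKU3} is $2(\lambda_{1,1}^*/\alpha^*)^2$, at a slower rate. This is what our formula gives if only the first term of the series is kept.
\item[(ii)] The alternative $h=(0,0,0,1,0,0)^\TT$ is contiguous by Theorem \ref{th2}. It changes $\log\sigma^2$ by $(2\log M_1+\log\theta_2^*)/\sqrt n$. Thus the logarithm for $\sigma^2$ cannot be removed when $\alpha$ is unknown.
\end{enumerate}
\end{rmk}

\section{An example}\label{sec3}
The simulations of \cite{TKU2} use $(\theta_0^*,\theta_1^*,\eta_1^*,\theta_2^*,\sigma^*)=(0,0.2,0.2,0.2,1)$, $\alpha=0.5$, $\xi=0$, $N=10^3$ and $M_1=M_2=200$. Here $M_2^2/N=40$, so we use parts (i) and (iii) of Corollary \ref{cor}, with $\sum_\ell(\lambda^*_\ell)^{-2}\approx0.105$. This gives the following standard deviations.
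\begin{center}
\begin{tabular}{l|cc}\hline
 & $\theta_2$ & $\theta_0$\\ \hline
Monte Carlo values reported in \cite{TKU2} & $0.0023$ & $0.83$ to $1.37$\\
Asymptotic values for our estimator & $0.00044$ & $0.28$\\ \hline
\end{tabular}
\end{center}
The last row comes from the limit formulas. We have not simulated the finite-sample behavior.

\section{Proofs}\label{sec4}
We omit the asterisk on the true value and use the following conventions.
\begin{enumerate}
\item[1.] The constants in $\lesssim$, $\asymp$, $O$ and $O_p$ are uniform in $\vartheta\in\Theta$, in $k$ and $p$, and in large $N$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms.
\item[2.] We choose $\alpha_->0$ and $\alpha_+\in(2,5/2)$ with $\alpha_-\le\alpha\le\alpha_+$ on $\Theta$, and put $\epsilon_N=N^{-(5-2\alpha_+)/4}$. Note that $\epsilon_N\ge N^{-1/4}$.
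\item[3.] We put $\bar k=|k|\vee M_2$, $a_k=\bar k^{-1-2\alpha}/M_2$ and $v=M_1^{-1-2\alpha}/M_2$. We have $\mu_{k,p}\asymp|k^p|^2$ and, by [A2],
\begin{equation}\label{design}
N^2\lesssim n\lesssim M_1^4,\qquad N/\sqrt n\lesssim(\sqrt N/M_1)^{1/2}.
\end{equation}
\item[4.] Let $Z=(M^{-1/2}X_{i,j})_{i\in\cI,j\in\cK}$, and let $Y_1,Y_2$ be multiplication by the two coordinates of $\by_j$. The discrete sine transform in $j$ is orthogonal, and we use it to identify arrays indexed by $(i,j)$ with arrays indexed by $(i,k)$. Put
\[
S=\bigoplus_kS_k(\vartheta),\qquad F=\ee^{-(\kappa Y_1+\eta Y_2)/2}S^{1/2},\qquad B_a=S^{-1/2}Y_aS^{1/2}\quad(a=1,2).
\]
The covariance matrix of $Z$ is $\Sigma_\vartheta=FF^\TT$. Thus
\[
\bx:=F^{-1}Z=\bg+\bfm
\]
with $\bg$ standard normal and $\bfm$ deterministic.
\end{enumerate}
The auxiliary lemmas are proved in Subsections \ref{sec4-3}--\ref{sec4-5}. In particular, Lemmas \ref{lem-mean} and \ref{lem-comm} give
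\begin{equation}\label{basic}
|\bfm|^2\lesssim(\log N)^{7/2},\qquad \|B_a\|\lesssim\epsilon_N\sqrt n,\qquad \|B_a\|_\HS\lesssim\sqrt n .
\end{equation}
For a deterministic symmetric matrix $P$, a variance computation shows
\begin{equation}\label{qf}
\bx^\TT P\bx=\tr P+O_p\bigl(\|P\|_\HS+\|P\|(1+|\bfm|^2)\bigr).
\end{equation}

\subsection{Proof of the result in Subsection \ref{sec2-1}}
\begin{proof}[\bf Proof of Proposition \ref{prop}]
\textbf{Step 1: $\kappa$ and $\eta$.}
Let $U=S^{1/2}\bx$ and $d=c-(\kappa,\eta)^\TT$. Then
\[
\Psi(c)=\sum_{i,j}\by_j\,\ee^{d^\TT\by_j}(T_dU)_{i,j}^2,
\]
where $T_d$ is the sixth difference in $j_1$ with its $a$-th coefficient multiplied by $\ee^{d_1a/(2M_1)}$. Extend $U$ to an odd $2M_1$-periodic function of $j_1$. Then $T_d$ is the restriction of a Fourier multiplier with symbol
\[
\tau_d(\omega)=(q\ee^{\mathrm i\omega})^{-3}(q\ee^{\mathrm i\omega}-1)^6,\qquad q=\ee^{d_1/(2M_1)},\quad \omega=\pm\pi k_1/M_1 .
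\]
Since $|\omega|\ge\pi/M_1$, we have $|\tau_0|\asymp|\omega|^6$ and $|\tau_d-\tau_0|+|\pd_d\tau_d|\lesssim|\omega|^5/M_1$ for bounded $d$. Lemma \ref{lem-alias} and $4+2\alpha<10$ give $(k_1/M_1)^{10}\|S_k\|\lesssim v$. By Parseval's identity,
\begin{equation}\label{T}
\|T_0S^{1/2}\|\lesssim\sqrt v,\qquad
\|(T_d-T_0)S^{1/2}\|+\|\pd_dT_dS^{1/2}\|\lesssim\sqrt v/M_1 .
\end{equation}

The variance of $(T_0U)_{i,j}$ is
\[
s_{i,j}=\frac4M\sum_k\tau_0(\pi k_1/M_1)^2(S_k)_{ii}\sin^2\frac{\pi k_1j_1}{M_1}\sin^2\frac{\pi k_2j_2}{M_2}.
\]
It is $O(v)$ and is invariant under $j_1\mapsto M_1-j_1$ and $j_2\mapsto M_2-j_2$. Since $S_k\gtrsim vI$, the frequencies $k_1>M_1/2$ show that its sum over $j\in\cK$ is $\gtrsim Mv$. The four values of $j_1$ omitted in $\Psi$ contribute only $O(M_2v)$. A strip of width $\delta$ contains $O(\delta M+M_1)$ of the points $\by_j$. Taking $\delta$ small, we conclude that
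\[
\sum_{i,j}\by_js_{i,j}=0,\qquad \sum_{i,j}\by_j\by_j^\TT s_{i,j}\gtrsim nvI_2 .
\]
By \eqref{basic}--\eqref{T}, replacing $s_{i,j}$ by $(T_0U)_{i,j}^2$ changes these sums by $O_p(v\sqrt n)$. In particular, $\Psi(\kappa,\eta)=O_p(v\sqrt n)$. Also, \eqref{T} and $|\bx|^2=O_p(n)$ give, uniformly in $c$,
\[
\pd_c\Psi(c)=\sum_{i,j}\by_j\by_j^\TT\ee^{d^\TT\by_j}(T_0U)_{i,j}^2+O_p(nv/M_1).
\]
Thus, with probability tending to one, the symmetric part of $\pd_c\Psi$ is $\gtrsim nvI_2$ on the whole parameter rectangle. On this event,
\[
nv\,|(\tilde\kappa-\kappa,\tilde\eta-\eta)|\lesssim|\Psi(\tilde\kappa,\tilde\eta)-\Psi(\kappa,\eta)|\le2|\Psi(\kappa,\eta)| .
\]
Hence $(\tilde\kappa-\kappa,\tilde\eta-\eta)=O_p(n^{-1/2})$.

\textbf{Step 2: quadratic forms in $\widetilde V$.}
We have $\widetilde V=S^{1/2}\ee^{H}\bx$ with $H=\{(\tilde\kappa-\kappa)B_1+(\tilde\eta-\eta)B_2\}/2$. By \eqref{basic}, $\|H\|=O_p(\epsilon_N)$ and $|B_a\bx|=O_p(\sqrt n)$. Therefore
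\[
|\ee^H\bx-\bx|\le\ee^{\|H\|}|H\bx|=O_p(1).
\]
Let $P$ be a deterministic matrix with $\varrho:=\tr(PSP^\TT)/\|PSP^\TT\|\gtrsim N$. We claim that
\begin{equation}\label{plug}
|P\widetilde V|^2=\tr(PSP^\TT)\{1+O_p(\varrho^{-1/2})\}.
\end{equation}
We may assume $\|PS^{1/2}\|=1$. Then \eqref{qf} gives $|PS^{1/2}\bx|=\sqrt\varrho+O_p(1)$. Replacing $\bx$ by $\ee^H\bx$ adds $O_p(1)$, which proves the claim.

\textbf{Step 3: $\alpha$ and $\beta$.}
On $\cK_0\cup\cK_1$ we have $|k|\asymp M_1$, and $S_k\asymp vI$ by Lemma \ref{lem-alias}. So \eqref{plug} applies to $Q_0$ and $Q_1$ with $\varrho\asymp n$. On these bands,
\[
\frac{\tr G(u_{k,p})}{N'}=1+O\Bigl(\frac1{Nu_{k,p}}\Bigr)=1+O(M_1^{-2}),\qquad \frac{\mu_{k,p}}{\pi^2|k^p|^2}=1+O(M_1^{-2}).
\]
With \eqref{design} we obtain $\log Q_a=\beta+\log b_a(\alpha)+O_p(n^{-1/2})$ for $a=0,1$.

The quantity $-\frac12\pd_\alpha\log b_a$ is a weighted mean of $\log(\pi|k^p|)$. By \eqref{logmean},
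\[
\pd_\alpha\log b_0=-2\log(\gamma M_1)+O(1),\qquad \pd_\alpha\log b_1=-2\log M_1+O(1),
\]
where the $O(1)$ terms are bounded independently of $\gamma$. For small $\gamma$ it follows that $\pd_\alpha\log(b_0/b_1)\ge1$ on the range of $\alpha$. Consequently,
\begin{equation}\label{ab}
\tilde\alpha-\alpha=O_p(n^{-1/2}),\qquad \tilde\beta-\beta-2(\tilde\alpha-\alpha)\log M_1=O_p(n^{-1/2}).
\end{equation}

\textbf{Step 4: $\theta_2$ and $\Gamma$.}
Let $\phi=\ee^{-u}$. The $i$-th increment of a vector with covariance $G(u)$ has variance $2(1-\phi)-\phi^{2i}(1-\phi)^2$. These variances add up to $2(1-\phi)(N'+O(1))$. Since $G(u)$ is dominated by the Toeplitz matrix with symbol $g(u,\cdot)$, the covariance matrix of the increments has norm at most
\[
\sup_\omega2(1-\cos\omega)g(u,\omega)=4\tanh(u/2)\le4(1-\phi).
\]
By Lemma \ref{lem-alias}, each of the $\asymp N$ frequencies in $\cK_2$ contributes $\asymp N^{-1-\alpha}$ to $D_2$. Hence \eqref{plug} applies with $\varrho\asymp N^2$ for $Q_2$ and with $\varrho\asymp N$ for $Q_3$. At the true parameter we get
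\[
\log Q_2=\log D_2+O_p(N^{-1}),\qquad \log Q_3=\log D_3+O_p(N^{-1/2}).
\]

The logarithmic derivatives of a summand of $D_a$ with respect to $\theta_2$ and $\Gamma$ are
\[
\frac{u}{\theta_2(\ee^u-1)}\in\Bigl(0,\frac1{\theta_2}\Bigr],\qquad
\frac1\mu\Bigl(\frac u{\ee^u-1}-1-\alpha\Bigr)\in\Bigl[-\frac{1+\alpha}\mu,-\frac\alpha\mu\Bigr],
\]
where $u=u_{k,p}$ and $\mu=\mu_{k,p}$. In $D_2$, the terms with $p=0$ have $u\asymp1$ and carry a fixed proportion of the sum. In $D_3$, the term with $p=0$ is of order $1/N$. The other terms of $D_3$, even when multiplied by $\log\mu$, add up to $O(M_2^{-2-2\alpha}\log M_2)=o(1/N)$. Using Lemma \ref{lem-alias} we find, uniformly on $\Theta$,
\begin{gather*}
\pd_{\theta_2}\log D_2\asymp1,\qquad \pd_\Gamma\log D_2=O(N^{-1}),\qquad \pd_\alpha\log D_2=-\log N+O(1),\\
-\pd_\Gamma\log D_3\asymp1,\qquad |\pd_{\theta_2}\log D_3|+|\pd_\alpha\log D_3|\lesssim1 .
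\end{gather*}
By \eqref{ab} and \eqref{design}, replacing $(\beta,\alpha,\Gamma)$ by $(\tilde\beta,\tilde\alpha,\Gamma_0)$ changes $\log D_2$ by
\[
O_p\bigl(n^{-1/2}(1+|\log(M_1^2/N)|)+N^{-1}\bigr)=O_p(N^{-1}).
\]
Thus $\tilde\theta_2-\theta_2=O_p(N^{-1})$. Replacing $(\beta,\alpha,\theta_2)$ by the estimates changes $\log D_3$ by $O_p(n^{-1/2}\log M_1+N^{-1})=O_p(N^{-1/2})$. Thus $\tilde\Gamma-\Gamma=O_p(N^{-1/2})$.
\end{proof}

\subsection{Proofs of the results in Subsections \ref{sec2-2} and \ref{sec2-3}}
\begin{proof}[\bf Proof of Theorems \ref{th1} and \ref{th2}]
\textbf{Step 1: expansion of $L$.}
Put $H(h)=(h_1B_1+h_2B_2)/\sqrt n$ and $C(h)=S^{-1/2}S(\vartheta+Rh)S^{-1/2}-I$. Then
\[
A(h):=F^{-1}\Sigma_{\vartheta+Rh}(F^\TT)^{-1}-I=\ee^{-H(h)/2}(I+C(h))\ee^{-H(h)^\TT/2}-I .
\]
By \eqref{basic} and Lemma \ref{lem-pert}, there is $c>0$ such that $A$ is holomorphic on $\{h\in\mathbb C^6:|h|\le c/\epsilon_N\}$ and satisfies there
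\[
\|A(h)\|\le C\epsilon_N|h|\le\tfrac12,\qquad \|A(h)\|_\HS\lesssim|h| .
\]
Let $A_a=\pd_{h_a}A(0)$. Cauchy's estimates on this ball give, for bounded complex $h$,
\begin{equation}\label{A}
\|A_a\|\lesssim\epsilon_N,\qquad\|A_a\|_\HS\lesssim1,\qquad \Bigl\|A(h)-\sum_ah_aA_a\Bigr\|_\HS\lesssim\epsilon_N .
\end{equation}
Define
\begin{equation}\label{J}
\Xi_a=\tfrac12(\bg^\TT A_a\bg-\tr A_a),\qquad J_{ab}=\tfrac12\tr(A_aA_b).
\end{equation}
The vector $\Xi$ is centered with covariance matrix $J$. The matrix $J$ is bounded, and $J-\cJ_N\to0$ by Lemma \ref{lem-info}.

Write $A=A(h)$ and $P=I-(I+A)^{-1}$. Then $\Lambda(h):=L(\vartheta+Rh)-L(\vartheta)$ equals
\[
\tfrac12(\bg^\TT P\bg-\tr P)+\tfrac12\tr\{P-\log(I+A)\}+\bg^\TT P\bfm+\tfrac12\bfm^\TT P\bfm .
\]
This formula extends $\Lambda$ holomorphically. For bounded $h$, we have $\|P\|\lesssim\epsilon_N$ and $\|P-\sum_ah_aA_a\|_\HS\lesssim\epsilon_N$. Moreover,
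\[
\tr\{P-\log(I+A)\}=-\tfrac12\tr A^2+O(\|A\|\|A\|_\HS^2)=-h^\TT Jh+O(\epsilon_N).
\]
The remainder $\rho(h)=\Lambda(h)-h^\TT\Xi+\frac12h^\TT Jh$ therefore satisfies
\[
\EE|\rho(h)|\lesssim\epsilon_N(1+|\bfm|^2)\to0
\]
uniformly on bounded subsets of $\mathbb C^6$. Cauchy's formula on a polydisc bounds $\rho$ and its derivatives by an average of $|\rho|$. Hence, for every $K$,
\begin{equation}\label{rem}
\EE\sup_{|h|\le K}\bigl(|\rho(h)|+|\pd\rho(h)|+\|\pd^2\rho(h)\|\bigr)\to0 .
\end{equation}

\textbf{Step 2: non-degeneracy.}
The matrix $J$ does not depend on $\xi$, so take $\xi=0$. By Proposition \ref{prop}, there is $K$ such that, for large $N$ and every $\vartheta'\in\Theta$, the event
\[
\mathcal E(\vartheta')=\{|R^{-1}(\tilde\vartheta-\vartheta')|\le K\}
\]
has probability at least $3/4$ under $\vartheta'$. Suppose that the smallest eigenvalue of $J$ tends to $0$ along a subsequence. Choose $h_N$ with $|h_N|=3K$ and $h_N^\TT Jh_N\to0$. Then $\Lambda(h_N)\pto0$ by \eqref{rem}. So the laws of $Z$ under $\vartheta$ and under $\vartheta+Rh_N$ merge in total variation. This is impossible, because $\mathcal E(\vartheta)$ and $\mathcal E(\vartheta+Rh_N)$ are disjoint. Thus the eigenvalues of $J$, and hence those of $\cJ_N$, are bounded away from $0$.

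\textbf{Step 3: asymptotic normality.}
Each linear combination of the coordinates of $\cJ_N^{-1/2}\Xi$ is a weighted sum of independent centered $\chi_1^2$ variables. By \eqref{A}, the weights are $O(\epsilon_N)$. Lyapunov's theorem gives $\cJ_N^{-1/2}\Xi\dto N(0,I_6)$.

Let $\tilde h=R^{-1}(\tilde\vartheta-\vartheta)=O_p(1)$. By \eqref{rem},
\[
\pd\Lambda(\tilde h)=\Xi-J\tilde h+o_p(1),\qquad R^\TT\pd_\vartheta^2L(\tilde\vartheta)R=\pd^2\Lambda(\tilde h)=-J+o_p(1).
\]
Therefore
\begin{equation}\label{lin}
R^{-1}(\hat\vartheta-\vartheta)=\tilde h-\{\pd^2\Lambda(\tilde h)\}^{-1}\pd\Lambda(\tilde h)+o_p(1)=\cJ_N^{-1}\Xi+o_p(1).
\end{equation}
This proves Theorem \ref{th1}.

\textbf{Step 4: efficiency.}
For $\xi=0$ and $i_0=0$, $\Lambda$ is the log-likelihood ratio of the whole data set. So Steps 1--3 prove Theorem \ref{th2}(i).

We use the following form of the H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{VW}. Suppose that for each $t\in\RR^6$ the log-likelihood ratio of $P_{N,t}$ to $P_{N,0}$ is $t^\TT\Xi_N'-|t|^2/2+o_p(1)$, where $\Xi'_N\dto N(0,I_6)$. Then, for all statistics $T_N'$ and all subconvex $w$,
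\[
\sup_{\mathcal T\text{ finite}}\liminf_N\max_{t\in\mathcal T}\EE_{N,t}\,w(T'_N-t)\ge\int w\,\dd N(0,I_6).
\]
Taking $t=\cJ_N^{1/2}h$ gives the inequality in (ii).

Finally, apply Le Cam's third lemma to the law of $Z$, with the value of $i_0$ used in $\hat\vartheta$. By \eqref{rem} and \eqref{lin}, for every bounded sequence $h_N$,
\[
\cJ_N^{1/2}\{R^{-1}(\hat\vartheta-\vartheta)-h_N\}\dto N(0,I_6)\quad\text{under }\vartheta+Rh_N .
\]
This gives equality for bounded continuous $w$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(i) Apply the delta method to \eqref{inv}. In particular, $\hat\theta_0-\theta_0=-\theta_2(\hat\Gamma-\Gamma)+O_p(N^{-1})$.

(ii) Suppose $(k_1/M_1,k_2/M_2)\to x$. Then $u_{k,p}\to\theta_2s_p(x)$ and $\mu_{k,p}/M_1^2\to r_1^2s_p(x)$. Since $\sqrt n/N\to(r_1r_2)^{-1/2}$, it follows that $\sqrt n\,\psi_k\to\psi$. By Lemma \ref{lem-pert}, $\sqrt n|\psi_k|\lesssim\log(\ee M_1/k_1)$, so dominated convergence gives the limit of $W_N$. The limit is positive definite by Theorem \ref{th1}. For known $\alpha$, write $\hat\vartheta=\vartheta+R\hat h$. By \eqref{inv}, $N(\hat\nu-\nu)$ equals a fixed invertible linear function of $(\hat h_1,\hat h_2,\hat h_3,\hat h_5)$, up to $o_p(1)$.

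(iii) By Lemma \ref{lem-pert} and \eqref{design}, the entries $(1,3)$ and $(2,3)$ of $W_N$ are bounded by a multiple of
\[
N\sum_kw_{k,3}w_{k,5}\lesssim(\sqrt N/M_1)^{1/2}\log(2+M_1/\sqrt N)\to0 .
\]
If $k/\sqrt N\to x\in(0,\infty)^2$, then $a_k=o(N^{-1-\alpha})$, so the terms with $p\ne0$ in $f_k$ and $\pd_{\theta_2}f_k$ are negligible. Hence $\pd_{\theta_2}\log f_k\to(u/\theta_2)\pd_u\log g(u,\omega)$ with $u=\theta_2\pi^2|x|^2$. The Fourier series
\[
\log g(u,\omega)=\log(1-\ee^{-2u})+2\sum_{l\ge1}\frac{\ee^{-lu}\cos l\omega}{l}
\]
yields $\frac1{4\pi}\int_0^{2\pi}(\pd_u\log g)^2\dd\omega=\sum_{l\ge1}(2l-1)\ee^{-2lu}$. Dominated convergence, with the bound $w_{k,5}$, and polar coordinates now give
\[
(W_N)_{33}\to\frac1{4\pi\theta_2^3}\int_0^\infty u^2\sum_{l\ge1}(2l-1)\ee^{-2lu}\,\dd u=\frac{\pi^2/3-\zeta(3)}{16\pi\theta_2^3}.\qedhere
\]
\end{proof}

\subsection{Auxiliary results for the aliased covariance matrices}\label{sec4-3}
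For a positive definite matrix $S$ and a complex matrix $P$, we write $P\prec cS$ if $\|S^{-1/2}PS^{-1/2}\|\le c$. If $P_p\prec c_pS_p$ and $\sum_pc_pS_p\le cS$, then $\sum_pP_p\prec cS$ by the Cauchy--Schwarz inequality.

\begin{lem}\label{lem-G}
Let $u,u'>0$.
\begin{enumerate}
\item[(1)] $\tanh(u/2)I\le G(u)\le\coth(u/2)I$.
\item[(2)] $G(u(1+s))-G(u)\prec C|s|\ee^{-u/4}G(u)$ for complex $|s|\le1/4$.
\item[(3)] $\tr(G(u)^{-1}G(u'))\le2N(1\vee u'/u)$.
\end{enumerate}
\end{lem}
\begin{proof}
All three statements pass to principal submatrices, so we may assume $i_0=0$. Let $\phi=\ee^{-u}$ and $\phi'=\ee^{-u'}$. The matrix $G(u)$ is the covariance of an autoregression with coefficient $\phi$, innovation variance $1-\phi^2$ and initial value $0$. Thus
\[
x^\TT G(u)^{-1}x=\frac1{1-\phi^2}\sum_{i=1}^N(x_i-\phi x_{i-1})^2,\qquad x_0=0 .
\]
This gives (1). Taking the expectation for $x\sim N(0,G(u'))$ gives
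\[
\tr(G(u)^{-1}G(u'))\le N\,\frac{1-\phi'^2+(\phi-\phi')^2}{1-\phi^2}.
\]
For $u'\le u$, both terms of the numerator are at most $1-\phi^2$. For $u'>u$, both are at most $1-\phi'^2\le(u'/u)(1-\phi^2)$. This proves (3).

For (2), first let $u\ge1$. The absolute row and column sums of $G(u(1+s))-G(u)$ are at most
$3|s|\sum_{l\ge1}ul\,\ee^{-3ul/4}\lesssim|s|\ee^{-u/4}$, and $G(u)\gtrsim I$ by (1).

Now let $u<1$. Let $K_u$ be the Volterra operator on $L^2(0,N)$ with kernel $\ee^{-u(t-t')}$, $t'<t$, and put $P_uf=(K_uf(i))_{i=1}^N$. Then $G(u)=2uP_uP_u^\TT$, also for complex $u$, and $\|K_u\|\le1/u$. The resolvent identity gives $P_{u(1+s)}=P_uT$, where $T=(1+usK_u)^{-1}$ satisfies $\|T-1\|\le2|s|$. Hence
\[
G(u(1+s))-G(u)=2uP_u\{(1+s)TT^\TT-1\}P_u^\TT\prec C|s|G(u).\qedhere
\]
\end{proof}

\begin{lem}\label{lem-alias}
Put $t_{k,p}=1\vee(|k^p|/\bar k)$. Then $\sum_{p\ne0}|k^p|^{-2-2\alpha}\asymp a_k$, and
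\begin{gather}
\sum_{p\ne0}|k^p|^{-2-2\alpha}t_{k,p}^{\alpha_-}\asymp a_k,\qquad
\sum_{p\ne0}S_{k,p}\asymp a_kI,\qquad \sum_pt_{k,p}^{\alpha_-}S_{k,p}\lesssim S_k,\label{alias}\\
\|S_k\|\lesssim|k|^{-2-2\alpha}(1+N/|k|^2)+a_k,\nonumber\\
0\le\sum_p|k^p|^{-2-2\alpha}\log\frac{|k^p|}{|k|}\lesssim\sum_p|k^p|^{-2-2\alpha}.\label{logmean}
\end{gather}
\end{lem}
\begin{proof}
We have $|k_a+2M_ap_a|\asymp M_a|p_a|$ when $p_a\ne0$, and
\[
\sum_{l\ge1}(x+M_2l)^{-2-2\alpha}\asymp(x\vee M_2)^{-1-2\alpha}/M_2\qquad(x>0).
\]
With $x=k_1$, the terms with $p_1=0\ne p_2$ add up to $\asymp a_k$. With $x=M_1|p_1|$, the terms with $p_1\ne0$ add up to $O(v)$, and $v\lesssim a_k$. This proves the first claim, uniformly for $\alpha$ in compact subsets of $(0,\infty)$.

For $p\ne0$ we have $|k^p|\ge\bar k$. Applying the first claim to $\alpha-\alpha_-/2$ therefore gives the first relation in \eqref{alias}. By [A2], $u_{k,p}\gtrsim1$ for $p\neq0$. So the other two relations and the bound on $\|S_k\|$ follow from Lemma \ref{lem-G}(1).

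For \eqref{logmean}, use $\log x\le x^{\alpha_-}/\alpha_-$ to bound the middle sum by a multiple of $(\bar k/|k|)^{\alpha_-}a_k$. This equals $a_k$ if $|k|\ge M_2$, and it is at most $|k|^{-2-2\alpha}$ otherwise.
\end{proof}

For a sufficiently small constant $c>0$, define
\[
w_{k,3}=w_{k,4}=\frac{\log(\ee M_1/k_1)}{\sqrt n},\qquad w_{k,5}=\frac{\ee^{-c|k|^2/N}}N,\qquad w_{k,6}=\frac1{\sqrt N|k|^2},
\]
and let $w_k(h)=\sum_{a=3}^6|h_a|w_{k,a}$. Direct summation shows that
\begin{equation}\label{w}
\max_kw_{k,a}\lesssim N^{-1/2},\qquad N\sum_kw_{k,a}^2\lesssim1 .
\end{equation}

\begin{lem}\label{lem-pert}
The map $h\mapsto S_k(\vartheta+Rh)$ is holomorphic for $|h|\le N^{1/4}$, and there
\[
S_k(\vartheta+Rh)-S_k(\vartheta)\prec Cw_k(h)S_k(\vartheta).
\]
Consequently, $\|C(h)\|\lesssim N^{-1/2}|h|$ and $\|C(h)\|_\HS\lesssim|h|$. Moreover, for $a=3,\dots,6$, the derivative of $\log f_k(\omega)$ with respect to $h_a$ at $h=0$ is $O(w_{k,a})$, uniformly in $\omega$.
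\end{lem}
\begin{proof}
Write $\mu,u,t$ for $\mu_{k,p},u_{k,p},t_{k,p}$. Then $S_{k,p}(\vartheta+Rh)=\ee^{\chi}\ee^\beta\mu^{-1-\alpha}G(u(1+s))$, where
\begin{align*}
\chi&=\frac{h_3-h_4\log(\mu/M_1^2)}{\sqrt n}-\Bigl(1+\alpha+\frac{h_4}{\sqrt n}\Bigr)\log\Bigl(1+\frac{h_6}{\sqrt N\mu}\Bigr),\\
1+s&=\Bigl(1+\frac{h_5}{N\theta_2}\Bigr)\Bigl(1+\frac{h_6}{\sqrt N\mu}\Bigr).
\end{align*}
Since $|k^p|\ge k_1$ and $\bar k\le\sqrt2M_1$, we have $|\log(\mu/M_1^2)|\lesssim\log(\ee M_1/k_1)+\log t$. Thus $|\chi|\lesssim w_k(h)(1+\log t)$. As $w_k(h)\lesssim N^{-1/4}$ and $u\gtrsim|k|^2/N$, it follows that
\begin{equation}\label{chi}
|\ee^\chi-1|\lesssim w_k(h)t^{\alpha_-},\qquad |s|\ee^{-u/4}\lesssim w_k(h).
\end{equation}
Lemma \ref{lem-G}(2) now gives $S_{k,p}(\vartheta+Rh)-S_{k,p}\prec Cw_k(h)t^{\alpha_-}S_{k,p}$. By \eqref{alias}, the series over $p$ converges uniformly in $h$ and obeys the stated bound. The bounds on $C(h)$ follow from \eqref{w}.

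The same argument applies to $f_k$. Indeed, $\tanh(u/2)\le g\le\coth(u/2)$, and hence
$|u\,\pd_u\log g|=u|\coth u-g|\le u/\sinh u\lesssim\ee^{-u/4}$.
\end{proof}

\begin{lem}\label{lem-mean}
$|\bfm|^2\lesssim(\log N)^{7/2}$.
\end{lem}
\begin{proof}
If $\xi=0$, then $\bfm=0$. Otherwise let $t_*=i_0/N\ge1/\log N$ and
\[
\phi_\ell(s)=\frac{2\lambda_\ell^{1+\alpha/2}\xi_\ell}{\sigma(\ee^{2\lambda_\ell t_*}-1)}\,\ee^{\lambda_\ell s}\boldsymbol 1_{\{s\le t_*\}}.
\]
For $t\ge t_*$ we have $\ee^{-\lambda_\ell t}\xi_\ell=\sigma\lambda_\ell^{-\alpha/2}\int_0^t\ee^{-\lambda_\ell(t-s)}\phi_\ell(s)\dd s$. Thus each coordinate of $\bg$ is a Wiener integral with respect to $(w_\ell)$, and the corresponding coordinate of $\bfm$ is the inner product of its integrand with $(\phi_\ell)$. These integrands are orthonormal. Bessel's inequality gives
\[
|\bfm|^2\le\sum_\ell\int_0^1\phi_\ell^2\,\dd s=\sum_\ell\frac{2\lambda_\ell^{1+\alpha}\xi_\ell^2}{\sigma^2(\ee^{2\lambda_\ell t_*}-1)}\lesssim t_*^{-1-\alpha}\sum_\ell\xi_\ell^2 .\qedhere
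\]
\end{proof}

\subsection{A commutator estimate}\label{sec4-4}
\begin{lem}\label{lem-comm}
For $a=1,2$, we have $\|B_a-Y_a\|_\HS\lesssim\epsilon_N\sqrt n$.
\end{lem}
\begin{proof}
In the sine basis, $Y_a$ connects only those $k,k'$ that agree in the other coordinate. Write $l=k_a$ and $l'=k'_a$. The corresponding block of $Y_a$ is $y_{ll'}I$. By reflection symmetry, $y_{ll'}=0$ if $l-l'$ is even. If $l-l'$ is odd, summing the trigonometric series gives
\begin{equation}\label{y}
\begin{split}
y_{ll'}&=-\frac1{2M_a^2}\Bigl\{\sin^{-2}\frac{\pi(l-l')}{2M_a}-\sin^{-2}\frac{\pi(l+l')}{2M_a}\Bigr\}\\
&=-\frac{\sin(\pi l/M_a)\sin(\pi l'/M_a)}{2M_a^2\sin^2\frac{\pi(l-l')}{2M_a}\sin^2\frac{\pi(l+l')}{2M_a}}.
\end{split}
\end{equation}
Hence $|y_{ll'}|\le|l-l'|^{-2}$ for $l\ne l'$, and $|y_{ll'}|=|y_{l'l}|\lesssim l'/l^3$ for $l'<l/2$.

Put $T_{kk'}=S_k^{-1/2}S_{k'}^{1/2}$. This matrix has positive eigenvalues, and
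\[
\|B_a-Y_a\|_\HS^2=\sum_{k,k'}y_{ll'}^2E_{kk'},\qquad
E_{kk'}=\tr(S_k^{-1}S_{k'})-2\tr T_{kk'}+N'.
\]
We split the pairs $(k,k')$ into three classes.

\emph{(a) $l/2\le l'\le2l$.}
Let $\delta=|l-l'|/l\le1$. Then $|\log(\mu_{k',p}/\mu_{k,p})|\lesssim\delta$ for every $p$. Lemma \ref{lem-G}(2) implies $-CG\le u\,\pd_uG\le CG$. Integrating this inequality and summing over $p$, we get
\[
\ee^{-C\delta}S_k\le S_{k'}\le\ee^{C\delta}S_k .
\]
Therefore $\tr(S_k^{-1}S_{k'})\le N'\ee^{C\delta}$ and $\tr T_{kk'}\ge N'(\det T_{kk'})^{1/N'}\ge N'\ee^{-C\delta/2}$. Thus $E_{kk'}\lesssim N\delta$, and this class contributes at most a multiple of
\[
NM_{3-a}\sum_{l\ne l'}l^{-1}|l-l'|^{-3}\lesssim NM_{3-a}\log M_a .
\]

For the other two classes we use $E_{kk'}\le\tr(S_k^{-1}S_{k'})+N$. By Lemma \ref{lem-G}(3), \eqref{alias} and $\tr G\le N$,
\begin{equation}\label{far}
\frac{\tr(S_k^{-1}S_{k'})}N\lesssim
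\min\Bigl\{\Bigl(\frac{|k|}{|k'|}\Bigr)^{2+2\alpha}\Bigl(1\vee\frac{|k'|^2}{|k|^2}\Bigr),\ \frac{|k'|^{-2-2\alpha}}{a_k}\Bigr\}+\frac{a_{k'}}{a_k}.
\end{equation}
Here the minimum bounds the contribution of $S_{k',0}$, and the last term bounds that of the $S_{k',p}$ with $p\ne0$.

\emph{(b) $l'>2l$, or both $l'<l/2$ and $k_{3-a}>l$.}
Then $|k|\le\sqrt2|k'|$, so \eqref{far} gives $E_{kk'}\lesssim N$. The sum of $y_{ll'}^2$ over $l'\notin[l/2,2l]$ is bounded. This class therefore contributes $O(NM_{3-a})$.

\emph{(c) $l'<l/2$ and $k_{3-a}\le l$.}
Then $|k'|\le|k|\le\sqrt2\,l$. In \eqref{far}, use the first entry of the minimum if $|k|\le M_2$ and the second otherwise. This gives
\[
E_{kk'}\lesssim NM_2(|k|/|k'|)^{1+2\alpha}\le NM_2(|k|/|k'|)^{1+2\alpha_+}.
\]
Since $\alpha_+>2$, this class contributes at most a multiple of
\[
NM_2\sum_{l<M_a}l^{2\alpha_+-5}\sum_{k'\in\mathbb N^2}|k'|^{1-2\alpha_+}\lesssim NM_2M_a^{2\alpha_+-4}.
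\]

As $M_2\le M_{3-a}$, the total is $\lesssim NM_{3-a}M_a^{2\alpha_+-4}=nM_a^{2\alpha_+-5}\lesssim n\epsilon_N^2$.
\end{proof}

\begin{rmk}\label{rmk3}
Let $\xi=0$ and $\alpha>5/2$. The Fisher information for $\kappa$ equals
\[
\tfrac18\|B_1+B_1^\TT\|_\HS^2=\tfrac14(\|B_1\|_\HS^2+\tr Y_1^2).
\]
Take $k'=(1,1)$ and $k=(l,1)$ with $l$ even and $M_1/4\le l\le M_1/2$. Then $|y_{l1}|\gtrsim M_1^{-3}$ by \eqref{y}. Also $\|S_k\|\lesssim v$ by the proof of Lemma \ref{lem-alias}, and $\tr S_{k'}\gtrsim N$. Summing over $l$ gives $\|B_1\|_\HS^2\gtrsim M_1^{-5}N/v=nM_1^{2\alpha-5}$, as claimed in Remark \ref{rmk1}(iii).
\end{rmk}

\subsection{The information matrix}\label{sec4-5}
\begin{lem}\label{lem-info}
The matrix $J$ in \eqref{J} satisfies $J-\cJ_N\to0$, both for $i_0=\lceil N/\log N\rceil$ and for $i_0=0$.
\end{lem}
\begin{proof}
\textbf{Step 1: the first two rows.}
For $a=1,2$, Lemma \ref{lem-comm} shows that $A_a=-(B_a+B_a^\TT)/(2\sqrt n)$ differs from $-Y_a/\sqrt n$ by $O(\epsilon_N)$ in Hilbert--Schmidt norm. We have $\tr Y_a^2/n\to1/12$ and $\tr(Y_1Y_2)=0$. In the sine basis, $Y_a$ has zero diagonal blocks, whereas $A_3,\dots,A_6$ are block diagonal. This gives the first two rows of $\cJ_N$.

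\textbf{Step 2: comparison with circulant matrices.}
Fix a real $h$ with $h_1=h_2=0$. Let a dot denote the derivative at $\vartheta$ in the direction $Rh$, and write $w_k=w_k(h)$. We show that
\begin{equation}\label{whittle}
h^\TT Jh=\frac12\sum_k\sum_{l=0}^{N-1}\Bigl(\frac{\dot f_k}{f_k}\Bigr)^2\Bigl(\frac{2\pi l}N\Bigr)+o(1).
\end{equation}

For a subspace $E$, let $\iota(S,E)$ be the sum of the squared eigenvalues of the form $\dot S$ relative to the form $S$ on $E$. Suppose these eigenvalues are bounded by $w$ in modulus, and let $E'\subset E$ have codimension $r$. The operator for $E'$ is a compression of the operator for $E$, so
\begin{equation}\label{compress}
0\le\iota(S,E)-\iota(S,E')\le2rw^2 .
\end{equation}

Regard $\RR^\cI$ as a subspace of $\RR^N$. Define $S_k^\circ$ on $\RR^N$ like $S_k$, with $G(u)$ replaced by the circulant matrix
\[
G^\circ(u)=\Bigl(\sum_{r\in\mathbb Z}\ee^{-u|i-i'+rN|}\Bigr)_{i,i'=1}^N,
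\]
whose eigenvalues are $g(u,2\pi l/N)$. Then \eqref{whittle} says that
\[
\sum_k\{\iota(S_k,\RR^\cI)-\iota(S_k^\circ,\RR^N)\}\to0 .
\]
By Lemma \ref{lem-pert}, the relative eigenvalues are $O(w_k)$ in both terms. Let $q=\lceil N/\log N\rceil$. Let $E_k$ consist of the vectors $x$ supported in $(q,N-q]$ that satisfy $\sum_ix_i\ee^{\pm u_{k,0}i}=0$ for both signs. Its codimension in $\RR^N$ is at most $2q+2=o(N)$. By \eqref{compress}, replacing both spaces by $E_k$ costs $o(Nw_k^2)$.

To compare the forms on $E_k$, note that
\[
(G^\circ-G)(u)_{ii'}=\ee^{-u(i+i')}+\frac{\ee^{-u(N+i-i')}+\ee^{-u(N-i+i')}}{1-\ee^{-uN}}.
\]
For $x\in E_k$, the function $x^\TT(G^\circ-G)(u)x$ has a double zero at $u=u_{k,0}$. So the terms with $p=0$ agree on $E_k$, and so do their derivatives.

For $p\ne0$ we have $u=u_{k,p}\gtrsim1$ and $G(u)\asymp I$. On the indices in $(q,N-q]$, the matrices $G^\circ-G$ and $u\,\pd_u(G^\circ-G)$ have norm $O(uN^2\ee^{-2uq})=o(1)\ee^{-u/4}$. By \eqref{chi} and \eqref{alias}, uniformly in $k$ and $x\in E_k$,
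\[
|x^\TT(S_k^\circ-S_k)x|\le o(1)\,x^\TT S_kx,\qquad
|x^\TT(\dot S_k^\circ-\dot S_k)x|\le o(1)\,w_k\,x^\TT S_kx .
\]
The min-max principle gives $\iota(S_k,E_k)-\iota(S_k^\circ,E_k)=o(Nw_k^2)$. Summing over $k$ and using \eqref{w} proves \eqref{whittle}. By polarization, the block of $J$ with indices $3,4,5$ is $W_N+o(1)$.

\textbf{Step 3: the last row.}
For $a=3,4,5$, Lemma \ref{lem-pert} gives
\[
|J_{a6}|\lesssim N\sum_kw_{k,a}w_{k,6}\lesssim M^{-1/2}\log^2M_1+N^{-1/2}\log N\to0 .
\]
Fix $k$, and keep $\omega$ away from $0$ and $2\pi$. The term of $f_k$ with $p=0$ is of order $1/N$. With $u=u_{k,0}\to0$, its logarithmic derivative in $\Gamma$ is
\[
\mu_k^{-1}\{-1-\alpha+u\coth u-u\,g(u,\omega)\}\to-\alpha/\mu_k .
\]
The remaining terms and their derivatives in $\Gamma$ add up to $O(a_k)=o(1/N)$. Since $|\pd_\Gamma\log f_k|\lesssim|k|^{-2}$, \eqref{whittle} and dominated convergence give $J_{66}\to\frac{\alpha^2}2\sum_\ell\mu_\ell^{-2}$.
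\end{proof}

\end{document}
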